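# Feasibly approximable functions of several variables

Claude

*Autonomous unpublished manuscript*

**Abstract.** Konečný and Neumann proved that functions of one real variable, represented by piecewise polynomial or rational approximations, can be integrated, maximised and combined by the usual operations in second-order polynomial time.

We extend this theorem to every fixed number of variables and to a larger set of operations. The representations of $C([-1,1]^d)$ by rational, by piecewise polynomial, and by arbitrary semialgebraic approximations turn out to be polytime equivalent. Under each of them, parametric integration, parametric maximisation, composition and the solution of well-conditioned implicit equations are polytime computable. So is the solution of scalar Lipschitz initial value problems.

As a by-product, the volume of a bounded semialgebraic set of fixed ambient dimension can be computed to $n$ bits in time polynomial in $n$ and in the size of its description.

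## 1 Introduction

Three basic operators of numerical analysis send a continuous function $f$ of two variables to

$$x\mapsto\max_{t\in[-1,1]}f(x,t),\qquad x\mapsto\int_{-1}^1 f(x,t)\,dt,\qquad \text{the solution of } y'=f(t,y),\ y(-1)=0 .$$

On polytime computable functions they are hard for NP, #P and PSPACE respectively, the last one even when $f$ is Lipschitz [13, 9].

In one variable, Konečný and Neumann [14] showed that the hardness of maximisation and integration disappears under a suitable representation. They proved that the representation PPoly by piecewise polynomials is polytime equivalent to the representation Frac by rational functions. Their main theorem says that PPoly evaluates in polynomial time every term of a structure $\Sigma$. This structure is built from polytime Gevrey functions by arithmetic, square roots, composition, maxima, joins and primitives.

None of the three operators above belongs to $\Sigma$, and two obstacles stand in the way of adding them.

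- **Singularities are no longer isolated.** Subdivision into rectangles already needs exponential size for $|x-y|$ (Proposition 6).
- **Integrals depend on parameters.** The function $\int f(x,t)\,dt$ is usually transcendental, even for rational $f$. To be integrated or maximised again, it needs a short approximation that is uniform in $x$.

This paper overcomes both.

**Classes of feasibly approximable functions.** Polytime maximisation and integration were established for analytic functions by Müller [17]. They were extended to Gevrey functions by Labhalla, Lombardi and Moutai [15] and, with uniform bounds, by Kawamura, Müller, Rösnick and Ziegler [11]. These classes are not closed under maxima. The passage from piecewise polynomials to rational functions rests on Newman's approximation of $|x|$ [18]. It is carried out in [15] for intervals and by DeVore and Yu [6] in several variables; see [8] for a recent survey.

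**Parametrisations and volumes.** Yomdin [22] approximated planar semialgebraic sets to error $2^{-n}$ by polynomial patches of total size polynomial in $n$. Binyamini and Novikov [2] and Binyamini, Novikov and Zak [3] obtained parametrisations with polynomially many charts in every fixed dimension. These results count charts and do not bound the bit complexity of finding them. Our Algorithm 9 is an effective version of the one-variable step of [3], which builds on Pila [19].

Lairez, Mezzarobba and Safey El Din [16] compute the volume of a *fixed* compact basic semialgebraic set in time quasi-linear in $n$. They bound the dependence on the set only for their algebraic subroutines, and only under a conjecture of Dimca. Henrion and Lasserre [7] obtain exponential convergence for quasi-homogeneous sublevel sets, at a rate that deteriorates with the magnitude of the polynomial. Saye's quadrature [20] eliminates one variable at a time, as ours does, and converges approximately exponentially in experiments. We know of no earlier algorithm proved to be polynomial in both $n$ and the input size.

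**Results.** We prove the following for every fixed dimension.

- Rational, piecewise polynomial and semialgebraic approximations give polytime equivalent representations (Theorem 5).
- These representations evaluate in polynomial time a multivariate structure that contains $\Sigma$ and all three operators above (Theorem 22, the main theorem).
- Volumes of bounded semialgebraic sets are computable in polynomial time (Corollary 13).

The main theorem gives more even for univariate inputs and outputs, since it covers convolutions, Legendre transforms and inverses of bi-Lipschitz functions.

The exponents in our bounds grow quickly with the dimension, and the algorithms have not been implemented. Differential equations are treated only in the scalar case without parameters.

## 2 The Computational Model

We use the second-order complexity theory of Kawamura and Cook [10]. Names are length-monotone string functions. An operator is *polytime* if its running time is bounded by a second-order polynomial in the size of the name and the accuracy $n$. Such operators are closed under composition.

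Our algorithms query names in a bounded number of rounds, at accuracies polynomial in $n$ and in the lengths of earlier answers. Ordinary polynomial bounds therefore yield second-order polynomial bounds. Outputs are padded to be length-monotone.

Write $I=[-1,1]$. We use $|x|$ for the maximum norm, $\|f\|$ for the supremum norm, and $\lambda$ for Lebesgue measure normalised by $\lambda(I^d)=1$. We identify $C(I^0)$ with $\mathbb R$.

All dimensions are fixed. Accuracies and interpolation orders are given in unary. Polynomials have rational coefficients and are encoded densely, so sums and products of polynomially many of them are polytime computable.

A *semialgebraic set* is given by a Boolean combination of sign conditions on integer polynomials. A *semialgebraic function* is given by its graph and need not be continuous. We use the following classical facts [1, Chapters 2, 5, 13, 14].

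**Theorem 1.** *Fix $k$.*

1. *A first-order formula over the ordered field $\mathbb R$, with at most $k$ free variables and quantifiers nested to depth at most $k$, can be converted in polynomial time into an equivalent quantifier-free formula.*
2. *The sign vectors that a given finite family of polynomials takes on $\mathbb R^k$ can be listed in polynomial time.*
3. *A semialgebraic function of one variable has finitely many discontinuities.*
4. *(Thom's lemma.) If a finite family of univariate polynomials is closed under differentiation, then each sign vector is taken on the empty set, a point, or an open interval.*

For part 1, eliminate the innermost quantifiers in at most $k$ rounds. Thus any bounded number of arithmetic operations, compositions, suprema and infima can be performed on semialgebraic functions in polynomial time. A sum of *unboundedly* many semialgebraic functions can have exponential degree, so we never form such a sum exactly.

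**Lemma 2.** *Given a semialgebraic set $S\subseteq\mathbb R$ that contains some interval $(0,\eta)$, one can compute in polynomial time a unary $m$ with $(0,2^{-m}]\subseteq S$.*

*Proof.* Let $2^b$ bound the coefficients in the formula for $S$. By Cauchy's root bound, none of its non-zero polynomials vanishes on $(0,2^{-b-1}]$. Take $m=b+1$. ∎

Applying this to $\{\eta:\forall x\ \eta|g(x)|\le1\}$ gives a bound on any bounded semialgebraic function $g$.

## 3 Representations of $C([-1,1]^d)$

**Definition 3.** In each of the following representations, a name of $f\in C(I^d)$ maps the strings of length $n$ to a code of a function $f_n$ with $\|f-f_n\|\le2^{-n}$.

1. $\mathrm{Frac}_d$: $f_n=P/Q$, where $P,Q$ are integer polynomials and $Q\ge1$ on $I^d$.
2. $\mathrm{PPoly}_d$: $f_n$ is continuous and is given by a partition of $I^d$ into semialgebraic sets, with a polynomial on each.
3. $\mathrm{SA}_d$: $f_n$ is any bounded semialgebraic function.

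The first two clearly reduce to the third. For $d=0$ all three are equivalent to the Cauchy representation of $\mathbb R$, by bisection. The representation $\mathrm{Frac}_1$ is Frac up to clearing denominators, so it is equivalent to PPoly [14, Section 4].

**Lemma 4.** *From an $\mathrm{SA}_d$-name of $f$ and $n$ one can compute in polynomial time a bound on $\|f\|$ and a number $\delta=2^{-m}$ such that $|x-x'|\le\delta$ implies $|f(x)-f(x')|\le2^{-n}$.*

*Proof.* For the bound use $f_0$. Put $\varepsilon=2^{-n-3}$, and let $S$ be the set of all $\delta$ such that $|x-x'|\le\delta$ implies $|f_{n+3}(x)-f_{n+3}(x')|\le3\varepsilon$. Since $f$ is uniformly continuous, $S$ contains an interval $(0,\eta)$. Lemma 2 supplies $\delta\in S$, and then $|f(x)-f(x')|\le5\varepsilon$. ∎

The following theorem is proved in Section 5.

**Theorem 5.** *For every $d$ we have $\mathrm{Frac}_d\equiv\mathrm{PPoly}_d\equiv\mathrm{SA}_d$.*

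It would be false if the pieces in $\mathrm{PPoly}_d$ had to be boxes.

**Proposition 6.** *Suppose $|x-y|$ is approximated on $I^2$ to error $2^{-n}$ by polynomials of degree at most $D\ge1$ on $N$ axis-parallel rectangles. Then $ND^2\ge2^n$.*

*Proof.* The rectangles cover the diagonal, so one of them contains a square $(c-h,c+h)^2$ with $h=1/N$. Restricting its polynomial to the points $(c+hs,c-hs)$ gives a polynomial $p$ with $|p(s)-2h|s||\le2^{-n}$ on $I$.

Markov's inequality [4] states that $\|q'\|\le2D^2\|q\|/|J|$ on an interval $J$ if $\deg q\le D$. Applied on $[0,1]$ and on $[-1,0]$, it gives $|p'(0)\mp2h|\le2D^22^{-n}$. Hence $h\le D^22^{-n}$. ∎

## 4 Piecewise polynomial approximation of semialgebraic functions

We first interpolate in one variable, at nodes that depend semialgebraically on the other variables. The error is controlled by the following variant of a lemma from [3].

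**Lemma 7.** *Let $g$ be smooth on an open interval $U$, with $|g|\le1$ and with $g^{(r+1)}$ of constant sign, possibly zero. Let $J\subset U$ be a compact interval at distance at least $16|J|$ from the ends of $U$. Then the polynomial interpolating $g$ at any $r$ distinct points of $J$ is within $2^{-r}$ of $g$ on $J$.*

*Proof.* Let $t\in J$ and $h=12|J|$. The $r$-th differences of $g$ with step $h/r$ on $[t-h,t]$ and on $[t,t+h]$ have modulus at most $2^r$. By the mean value theorem, each of these two intervals contains a point where $|g^{(r)}|\le(2r/h)^r$. As $g^{(r)}$ is monotone, the same bound holds at $t$. The interpolation error is therefore at most $|J|^r(2r/h)^r/r!\le(e/6)^r\le2^{-r}$. ∎

**Lemma 8.** *For $P,Q\in\mathbb Z[x,t,y]$ put $X=Q\,\partial_t+P\,\partial_y$ and*

$$A_1=P,\qquad A_{k+1}=Q\,XA_k-(2k-1)A_k\,XQ .$$

*Then $A_k$ is computable in time polynomial in $k$ and the size of $P,Q$. If $x$ is fixed and $y(t)$ solves $y'=P/Q$ with $Q\ne0$ along its graph, then $y^{(k)}=A_k/Q^{2k-1}$.*

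*Proof.* Along the graph, $d/dt$ acts as $X/Q$, and the formula follows by induction. Each step adds at most $2\max(\deg P,\deg Q)$ to the degree and polynomially many bits to the coefficients. ∎

**Algorithm 9 (Slicing).**

- *Input:* A semialgebraic function $f\colon I^d\times I\to I$, with graph in the variables $(x,t,y)$, and an order $r\ge1$.
- *Output:* Semialgebraic functions $a_j\le b_j$ from $I^d$ to $I$, for $j=1,\dots,N$.
- *Procedure:*
  1. Let $\mathcal H$ consist of the polynomials in the formula for $f$ and all their iterated $y$-derivatives. For each $H\in\mathcal H$ compute $A_{r+1}$ with $(P,Q)=(-H_t,H_y)$. Let $\mathcal G$ be $\mathcal H$ together with these polynomials.
  2. Compute a quantifier-free formula for the set $Z$ of all $(x,t)\in I^d\times(-1,1)$ such that $f(x,\cdot)$, or $\operatorname{sgn}G(x,\cdot,f(x,\cdot))$ for some $G\in\mathcal G$, is discontinuous at $t$.
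  3. Close the polynomials in this formula under $\partial_t$ and list the sign vectors $\tau$ of the resulting family. Let $U_\tau(x)$ be the set of $t\in(-1,1)$ such that the signs at $(x,t)$ are $\tau$. Let $\alpha_\tau(x)$ and $\beta_\tau(x)$ be its infimum and supremum, both $0$ if it is empty.
  4. Cut each interval $[2^{-k-1},2^{-k}]$, $1\le k\le r+1$, into 16 equal parts, and add their mirror images under $s\mapsto1-s$. For each resulting interval $[s,s']$ and each $\tau$, output the pair
  $$\alpha_\tau+s(\beta_\tau-\alpha_\tau),\qquad\alpha_\tau+s'(\beta_\tau-\alpha_\tau).$$

Let $\Lambda_1,\dots,\Lambda_r$ be the Lagrange basis for the nodes $1/r,2/r,\dots,1$. Define the semialgebraic functions

$$c_{jk}(x)=f\bigl(x,\ a_j(x)+\tfrac kr(b_j(x)-a_j(x))\bigr).$$

**Lemma 10.** *For every $x\in I^d$, the intervals $(a_j(x),b_j(x))$ are disjoint and have total length $2-2^{-r}$. Moreover, for all $j$ and all $s\in[0,1]$,*

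$$\Bigl|f\bigl(x,\ a_j(x)+s(b_j(x)-a_j(x))\bigr)-\sum_{k=1}^rc_{jk}(x)\Lambda_k(s)\Bigr|\le2^{-r}.\tag{1}$$

*Proof.* Fix $x$. The sets $U_\tau(x)$ partition $(-1,1)$, and by Thom's lemma each is empty, a point or an open interval. The intervals of step 4 tile $[2^{-r-2},1-2^{-r-2}]$. This proves the first assertion. If $U_\tau(x)$ is empty or a point, then $a_j(x)=b_j(x)$ and (1) is trivial.

Let $U=U_\tau(x)$ be an open interval. Membership in the fibre $Z_x$ is constant on $U$, and $Z_x$ is finite by Theorem 1(3). So $U$ misses $Z_x$. Hence $g=f(x,\cdot)$ is continuous on $U$, and every $G\in\mathcal G$ has constant sign along its graph.

Pick $t_0\in U$ and put $y_0=g(t_0)$. At $(x,t_0)$, the formula for $f$ holds at $y_0$ and at no nearby $y$. So one of its polynomials vanishes at $y_0$ without vanishing identically in $y$. A suitable $y$-derivative $H\in\mathcal H$ of that polynomial satisfies $H=0$ and $H_y\ne0$ at $(x,t_0,y_0)$. Both conditions then hold along the whole graph of $g$ over $U$.

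By the implicit function theorem, $g$ is smooth on $U$ and $g'=-H_t/H_y$. By Lemma 8, $g^{(r+1)}=A_{r+1}/H_y^{2r+1}$ has constant sign. Each interval of step 4 is at distance at least 16 times its length from $0$ and from $1$. Thus Lemma 7 gives (1). ∎

**Lemma 11.** *Algorithm 9 runs in polynomial time, and the $c_{jk}$ are polytime computable.*

*Proof.* Step 1 is polytime by Lemma 8. The set $Z$ is defined by a disjunction of polynomially many formulas of bounded quantifier depth. There are polynomially many $\tau$ by Theorem 1(2). Each $a_j$, $b_j$ and $c_{jk}$ is again defined by a formula of bounded depth. Now apply Theorem 1(1). ∎

**Corollary 12.** *Given a bounded semialgebraic function $f\colon I^d\times I\to\mathbb R$ and $n$, one can compute in polynomial time a list of bounded semialgebraic functions $h_1,\dots,h_M$ on $I^d$ with*

$$\Bigl|\int_{-1}^1f(x,t)\,dt-\sum_ih_i(x)\Bigr|\le2^{-n}\qquad\text{for all }x\in I^d .$$

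*Proof.* After scaling, assume $|f|\le1$. Take $r=n+2$ and list the functions $(b_j-a_j)\,c_{jk}\int_0^1\Lambda_k$. By Lemma 10 the error is at most $3\cdot2^{-r}$. ∎

**Corollary 13.** *For fixed $d$, the integral of a bounded semialgebraic function over $I^d$, and the volume of a bounded semialgebraic subset of $\mathbb R^d$, are computable to error $2^{-n}$ in time polynomial in $n$ and the size of the input.*

*Proof.* Apply Corollary 12 with accuracy $n+1$, and recursively integrate each $h_i$ to error $2^{-n-1}/M$. The recursion has depth $d$, and each level makes polynomially many calls of polynomial size. For a volume, scale the set into $I^d$ using Lemma 2 and integrate its indicator function. ∎

The same recursion produces polynomial approximations outside a small set.

**Definition 14.** A *patchwork* on $I^d$ is a finite list of disjoint semialgebraic sets $G_j\subseteq I^d$ with polynomials $p_j$. It *$\varepsilon$-fits* $f$ if $|f-p_j|\le\varepsilon$ on each $G_j$ and $\lambda(I^d\setminus\bigcup G_j)\le\varepsilon$.

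A list of $M$ patchworks has a polytime computable *common refinement*. To obtain it, list the sign classes of all polynomials that define their pieces, and keep the classes that lie in a piece of every patchwork. If each patchwork omits measure at most $\varepsilon$, the refinement omits at most $M\varepsilon$.

**Theorem 15.** *Given a bounded semialgebraic function $f$ on $I^d$ and $n$, one can compute in polynomial time a patchwork that $2^{-n}$-fits $f$.*

*Proof.* We use induction on the dimension. Dimension $0$ is handled by bisection. Let $f$ be defined on $I^d\times I$, and assume after scaling that $|f|\le1$. Run Algorithm 9 with $r=n+1$. Put $\theta=2^{-r}/N$ and

$$u_j=\frac1{\max(\theta,\,b_j-a_j)},\qquad S_j=\{(x,t): b_j(x)-a_j(x)\ge\theta,\ a_j(x)<t<b_j(x)\}.$$

The $S_j$ are disjoint. In each fibre they omit length at most $2^{-r}+N\theta$, so in total they omit measure at most $2^{-r}$. Define

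$$\Phi(t,a,u,c_1,\dots,c_r)=\sum_kc_k\Lambda_k\bigl(u(t-a)\bigr).$$

By (1), $f$ is within $2^{-r}$ of $\Phi(t,a_j,u_j,c_{j1},\dots,c_{jr})$ on $S_j$.

Put $W=1+1/\theta$. For $|s|\le2W^2$, each of the $r-1$ linear factors of $\Lambda_k(s)$ has modulus at most $3rW^2$ and slope at most $r$. So on the cube $[-W,W]^{r+3}$, the function $\Phi$ has an explicit Lipschitz constant $C=(rW)^{O(r)}$, which has polynomial length.

Choose $\eta=2^{-m}$ with $m$ polynomial and $\eta\le2^{-r}/\max(C,N(r+2))$. By induction, compute patchworks on $I^d$ that $\eta$-fit the $N(r+2)$ functions $a_j,u_j,c_{jk}$, and form their common refinement. On each of its pieces $G$ we have polynomial approximations $\tilde a_j,\tilde u_j,\tilde c_{jk}$, with values in $[-W,W]$. For all $G$ and $j$, output

$$S_j\cap(G\times I)\qquad\text{with the polynomial}\qquad\Phi(t,\tilde a_j,\tilde u_j,\tilde c_{j1},\dots,\tilde c_{jr}).$$

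Both the error and the omitted measure are at most $2\cdot2^{-r}=2^{-n}$.

We expand $\Phi$ only after substitution, as a polynomial in $d+1$ variables. The procedure therefore takes polynomial time, including polynomially many calls to the algorithm for dimension $d$. ∎

## 5 Uniform approximation and parametric integration

For a continuous function the exceptional set can be removed. We show that polynomially many slightly displaced copies of a patchwork cover the cube, by counting grid points in the manner of Davenport [5]. We then blend the copies with Newman's cut-off functions [18], as in [6, 15].

**Lemma 16.** *Let $d\ge1$. Suppose we are given $\varepsilon=2^{-n}$, $\delta=2^{-m}$ and a patchwork $(G_j,p_j)$ that omits measure at most $\delta^d/2$. Then one can compute in polynomial time a continuous piecewise polynomial $g$ and a rational function $R=P/Q$, with $Q\ge1$ on $I^d$, which are within $3\varepsilon$ of every $f\colon I^d\to\mathbb R$ such that*

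- (a) *$|f-p_j|\le\varepsilon$ on each $G_j$;*
- (b) *$|f(x)-f(x')|\le\varepsilon$ whenever $|x-x'|\le2\delta$.*

*Proof.* Let $q_1,\dots,q_s$ be the non-zero polynomials defining the $G_j$, and let $D$ be the sum of their degrees. List those $\tau\in\{\pm1\}^s$ for which

$$O_\tau=\{x:\tau_iq_i(x)>0\text{ for all }i\}$$

is non-empty and lies in some $G_j$, and put $p_\tau=p_j$. The union $O$ of these sets differs from $\bigcup G_j$ by a null set.

Let $M=2dD+1$. Cut $I^d$ into $M^d$ congruent cubes and let $V$ be the set of their centres. For $v\in I^d$ put $T_vx=(1-\delta)x+\delta v$. Then $T_v$ maps $I^d$ into itself and moves points by at most $2\delta$.

**Claim.** *For every $x\in I^d$ there is $v\in V$ with $T_vx\in O$.*

Let $\chi(v)$ be the indicator of $T_vx\in O$. As $v$ ranges over $I^d$, the point $T_vx$ ranges over a subcube of measure $\delta^d$. Hence $\int\chi\,d\lambda\ge1/2$.

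On any axis-parallel line, $\chi$ can change only at zeros of those $q_i(T_vx)$ that do not vanish identically on the line. There are at most $D$ such zeros. So the mean of $\chi$ along the line differs by at most $D/M$ from its mean over the $M$ midpoints. Replace integration by the midpoint mean in one coordinate after another. The mean of $\chi$ over $V$ is then at least $1/2-dD/M>0$, which proves the claim.

Let $K$ be the number of pairs $\iota=(\tau,v)$ with $\tau$ listed and $v\in V$. Put

$$q_{\iota i}=\tau_i\,q_i\circ T_v,\qquad\mu_\iota=\min_iq_{\iota i},\qquad\pi_\iota=p_\tau\circ T_v .$$

By (a) and (b),

$$\mu_\iota(x)>0\ \Longrightarrow\ |\pi_\iota(x)-f(x)|\le2\varepsilon.\tag{2}$$

By the claim, the continuous function $\max_\iota\mu_\iota$ is positive on the compact set $I^d$. Lemma 2 therefore supplies $\eta=2^{-l}\le1$ with

$$\max_\iota\mu_\iota\ge2\eta\quad\text{on }I^d.\tag{3}$$

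Compute a power of two $B$ that exceeds all $\|\pi_\iota\|+2$ and all $\|q_{\iota i}\|+2$. By (2) and (3), $\|f\|\le B$.

**The piecewise polynomial.** Put

$$g=\max_\iota\ \min\bigl(\pi_\iota,\ B\mu_\iota/\eta-B\bigr).$$

A term with $\mu_\iota\le0$ is at most $-B\le f$. Any other term is at most $f+2\varepsilon$ by (2). A term with $\mu_\iota\ge2\eta$ equals $\pi_\iota\ge f-2\varepsilon$, and such a term exists by (3). So $\|g-f\|\le2\varepsilon$.

The function $g$ is a maximum of minima of polynomially many polynomials. It is thus continuous, and the sign classes of their pairwise differences provide its pieces.

**The rational function.** Write $\eta/B=2^{-k}$ and define

$$w(u)=\prod_{i=0}^k(u+2^{-i}),\qquad\sigma(u)=\frac{w(u)^{2\nu}}{w(u)^{2\nu}+w(-u)^{2\nu}}.$$

Here $\nu$ is the least positive integer such that $\kappa=9^{-\nu}$ satisfies $2s\kappa\le1$ and $4BK\kappa\le\varepsilon$.

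For $u\in[2^{-k},1]$, all ratios $|2^{-i}-u|/(2^{-i}+u)$ are at most $1$, and one of them is at most $1/3$. Hence $\sigma(u)\ge1-\kappa$ and $\sigma(-u)\le\kappa$. On all of $\mathbb R$ we have $0\le\sigma\le1$, and the denominator of $\sigma$ is at least $w(0)^{2\nu}=2^{-\nu k(k+1)}$. Put

$$\omega_\iota=\prod_{i=1}^s\sigma\Bigl(\frac{q_{\iota i}-\eta}B\Bigr),\qquad R=\frac{\sum_\iota\omega_\iota\pi_\iota}{\sum_\iota\omega_\iota}.$$

Where $\mu_\iota\le0$ we have $\omega_\iota\le\kappa$. Where $\mu_\iota\ge2\eta$ we have $\omega_\iota\ge(1-\kappa)^s\ge1/2$. So $\sum\omega_\iota\ge1/2$ by (3), and (2) gives

$$|R-f|\le2\varepsilon+2\cdot K\kappa\cdot2B\le3\varepsilon .$$

Multiply both sums by the product of the $sK$ denominators. This gives polynomials of polynomial size, of which the lower one is at least $2^{-1-sK\nu k(k+1)}$ on $I^d$. Multiplying both by a suitable positive integer yields $P$ and $Q$. ∎

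*Proof of Theorem 5.* Let $d\ge1$. Given an $\mathrm{SA}_d$-name of $f$ and $n$, put $\varepsilon=2^{-n-2}$. Use Lemma 4 to find $\delta$ satisfying (b). Use Theorem 15 to fit $f_{n+3}$ with tolerance $\min(\varepsilon,\delta^d)/2$. Then (a) holds, and Lemma 16 gives both a rational and a piecewise polynomial approximation to error $2^{-n}$. ∎

Applying Theorem 5 to the constant name $f_n=f$ gives an effective theorem of Newman type in several variables.

**Corollary 17.** *For each $d$ there is a constant $c$ such that every continuous semialgebraic function on $I^d$ with a description of size $s$ is within $2^{-n}$ of a rational function of degree at most $(s+n)^c$. This rational function is computable in polynomial time.*

Lemma 16 does not require $f$ to be semialgebraic. This allows us to apply it to integrals.

**Theorem 18.** *The operator*

$$\operatorname{primit}\colon C(I^{d+1})\to C(I^{d+1}),\qquad\operatorname{primit}(f)(x,u)=\int_{-1}^uf(x,t)\,dt,$$

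*is polytime computable with respect to $\mathrm{SA}_{d+1}$.*

*Proof.* Write $F=\operatorname{primit}(f)$ and $\varepsilon=2^{-n-2}$. We have

$$|F(x,u)-F(x',u')|\le2\sup_t|f(x,t)-f(x',t)|+\|f\|\,|u-u'| .$$

So Lemma 4 yields $\delta$ such that $F$ satisfies (b).

Apply Corollary 12, with parameters $(x,u)$ and accuracy $n+4$, to the function that equals $f_{n+5}(x,t)$ for $t\le u$ and $0$ otherwise. We obtain semialgebraic $h_1,\dots,h_M$ with $\|F-\sum h_i\|\le\varepsilon/2$.

By Theorem 15, fit each $h_i$ with tolerance at most $\min(\varepsilon,\delta^{d+1})/(2M)$. On each piece of the common refinement, add the $M$ polynomials. The resulting patchwork satisfies (a) for $F$ and omits measure at most $\delta^{d+1}/2$. Lemma 16 now approximates $F$ to error $3\varepsilon\le2^{-n}$. ∎

## 6 Scalar initial value problems

Exact Picard iteration makes degrees grow exponentially. We avoid this by compressing each iterate. Compression succeeds because a solution of a scalar rational equation cannot oscillate much. This is an instance of Khovanskii's theory [12], and we include the short proof.

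**Lemma 19.** *Let $P,Q,A\in\mathbb R[t,y]$ have degree at most $D\ge1$, with $Q>0$ on $I^2$. Let $z\colon I\to(-1,1)$ solve $z'=P/Q$. Then $A(t,z(t))$ vanishes identically or has $O(D^3)$ zeros.*

*Proof.* Suppose it does not vanish identically. Let $C$ be an irreducible factor of $A$ of degree $c$. It suffices to show that $\varphi(t)=C(t,z(t))$ has $O(c^2D)$ zeros.

Put $E=QC_t+PC_y$, so that $\varphi'=E/Q$ along $z$. If $C$ divides $E$, then $\varphi$ is a non-zero solution of a homogeneous linear first-order equation and has no zeros. The cases where $C_y=0$, or $C$ is a multiple of $y\pm1$, are immediate.

Otherwise $C$ is coprime to $EC_y(1-y^2)$. By Bézout's theorem, their common zeros lie over $O(cD)$ values of $t$. Consider an open subinterval of $I$ that contains none of these values. Over it, the zeros of $C$ with $|y|<1$ form at most $c$ smooth graphs $y=\xi(t)$. On each graph, $E/(QC_y)$ has a constant non-zero sign. At any zero of $z-\xi$,

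$$(z-\xi)'=\frac PQ+\frac{C_t}{C_y}=\frac E{QC_y}.$$

So $z-\xi$ crosses zero in only one direction, and hence at most once. ∎

**Lemma 20.** *Let $f\in C(I^2)$ satisfy $\|f\|\le1/8$ and be $\frac1{200}$-Lipschitz in $y$. Then an $\mathrm{SA}_1$-name of the solution of $y'=f(t,y)$, $y(-1)=0$, is polytime computable from an $\mathrm{SA}_2$-name of $f$.*

*Proof.* Put $r=n+10$ and $\varepsilon=2^{-r}$. By Theorem 5, compute $R=P/Q$ with $\|R-f\|\le\varepsilon$. Let $z$ solve $z'=R(t,z)$ with $z(-1)=0$, and put $u=z'$. Then $\|u\|\le1/4$ and $\|z\|\le1/2$. Also $\|y-z\|\le2\varepsilon+\|y-z\|/100$, so $\|y-z\|\le3\varepsilon$.

Put $\rho_k=2^{-k-2}$. We construct piecewise polynomials $v_0=0,v_1,\dots,v_n$, not necessarily continuous, with $\|v_k-u\|\le\rho_k$. The primitive of $v_n$ vanishing at $-1$ is then within $2\rho_n+3\varepsilon\le2^{-n}$ of $y$.

**One step.** Given $v_k$ with $k<n$, put $\theta=\rho_k/32\ge\varepsilon$ and

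$$g(t)=R\Bigl(t,\int_{-1}^tv_k\Bigr).$$

This is defined because $\|v_k\|\le1/2$. Comparing $R$ with $f$ twice gives

$$\|g-u\|\le2\varepsilon+\rho_k/100\le\theta .$$

Starting from $J=I$, use linear programming [21] to look for a polynomial $q$ of degree less than $r$ with $|q-g|\le2\theta$ at $2r^2+1$ equally spaced points of $J$, including its ends. Accept $J$ if such a $q$ is found and $|q-g|\le10\theta$ holds on all of $J$. The latter is decided by Theorem 1(1). Otherwise bisect $J$ and treat both halves in the same way.

On each accepted $J$, write $q$ in the affine coordinate that maps $J$ onto $[0,1]$, and round its coefficients to multiples of $\varepsilon/r$. These polynomials form $v_{k+1}$, and $\|v_{k+1}-u\|\le12\theta\le\rho_{k+1}$.

**Running time.** Call $J$ *good* if some polynomial $p$ of degree less than $r$ is within $\theta$ of $u$ on $J$. Every good interval is accepted. Indeed, $p$ solves the linear program, and any solution $q$ has $|q-p|\le4\theta$ on the grid. Each point of $J$ is within $|J|/(4r^2)$ of the grid, so Markov's inequality gives

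$$\|q-p\|_J\le4\theta+\tfrac12\|q-p\|_J .$$

Thus $\|q-p\|_J\le8\theta$ and $\|q-g\|_J\le10\theta$.

Let $Y$ consist of $\pm1$ and, unless $u^{(r+1)}$ vanishes identically, the zeros of $u^{(r+1)}$. By Lemmas 8 and 19, $|Y|$ is polynomial in $n$ and the size of $R$. By Lemma 7, every $J$ at distance at least $16|J|$ from $Y$ is good. So at most $34|Y|$ intervals are rejected on each level of the bisection.

An interval is also good as soon as $|J|\,\|u'\|\le\theta$. Since $u'=A_2/Q^3$ and $Q\ge1$, there are only polynomially many levels.

Finally, an accepted $q$ is bounded by $1$ on $J$. By Lagrange's formula, its coefficients in the affine coordinate are at most $2^{O(r\log r)}$ in modulus. Hence the size of $v_{k+1}$ is bounded by a polynomial in $n$ and the size of $R$, independently of the size of $v_k$. All $n$ steps together take polynomial time. ∎

**Theorem 21.** *Let $f\in C(I^2)$ be $L$-Lipschitz in $y$, and suppose that the solution of $y'=f(t,y)$, $y(-1)=y_0$, exists on $I$ with values in $I$. Then an $\mathrm{SA}_1$-name of $y$ is polytime computable from an $\mathrm{SA}_2$-name of $f$, the real number $y_0$, and the integer $L\ge1$ in unary.*

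*Proof.* Put $\operatorname{cl}(y)=\max(-1,\min(1,y))$, and extend $f$ to $I\times\mathbb R$ as $f(t,\operatorname{cl}(y))$. Let $M=200L$ and $t_j=-1+2j/M$. Compute a positive integer $B\ge8\|f\|$.

For rational $c$, the solution on $[t_j,t_{j+1}]$ with value $c$ at $t_j$ is $c+Bz(s)$, where $t=t_j+(s+1)/M$ and

$$z'=\frac1{MB}\,f\Bigl(t_j+\frac{s+1}M,\ \operatorname{cl}(c+Bz)\Bigr),\qquad z(-1)=0 .$$

This right-hand side satisfies the hypotheses of Lemma 20, and a name for it is obtained by substitution.

Solve the $M$ problems in turn to error $\gamma$, rounding each initial value to a multiple of $\gamma$. By Grönwall's inequality, the total error is at most $2(M+1)e^{2L}\gamma$. So $\log(1/\gamma)=O(n+L)$ suffices, and all $M$ calls have polynomial size. ∎

## 7 On the complexity of common operators in several variables

We recall the terminology of [14, Section 5]. A structure consists of *fixed* spaces with prescribed representations, *free* spaces, constants and operations. A *compositional evaluation strategy* chooses representations for the free spaces and algorithms for the constants and operations. It is *polytime* if it evaluates in polynomial time each term whose result and free variables are of fixed type.

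A smooth function on $I^d$ is a *Gevrey function* if there are positive integers $B,\ell,\gamma$ such that its partial derivatives of each order $k\ge1$ are bounded by $B\ell^kk^{\gamma k}$.

Let $\Sigma^*$ have the fixed spaces $\mathbb N$ and $\mathbb R=C(I^0)$, and the free spaces $C(I^d)$ for all $d\ge1$. Its constants are the polytime computable reals, the continuous semialgebraic functions, and the polytime computable Gevrey functions. It has the following operations, for all $d,k\ge0$.

1. The operations $f+g$, $fg$, $-f$, $\max(f,g)$ and $\sqrt{|f|}$ on $C(I^d)$, and $f/g$ for $g\ge1$.
2. Composition $f(g_1,\dots,g_k)$, where $f\in C(I^k)$ and the $g_i\in C(I^d)$ take values in $I$. This includes evaluation ($d=0$), constant functions ($k=0$) and permutation of variables.
3. $\operatorname{join}(a,f,g)$, equal to $f(x,t)$ for $t\le a(x)$ and to $g(x,t)$ for $t\ge a(x)$. Here $a\in C(I^d)$ takes values in $I$, and $f,g\in C(I^{d+1})$ agree on its graph.
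4. $\operatorname{paramax}(f)(x,u)=\max_{-1\le t\le u}f(x,t)$.
5. $\operatorname{primit}(f)(x,u)=\int_{-1}^uf(x,t)\,dt$.
6. $\operatorname{solve}_i(f)=\xi_i$. This is defined for $f\in C(I^{d+k})$ if there is $\xi\colon I^d\to I^k$ with $f(x,\xi(x))=0$ and $|f(x,t)|\ge|t-\xi(x)|$ for all $x,t$. Such a $\xi$ is unique and continuous.
7. For each $L$, the map $(f,y_0)\mapsto y$ of Theorem 21.

The structure $\Sigma$ of [14] is the part of $\Sigma^*$ that uses functions of at most one variable, omitting operations 6 and 7 and the semialgebraic constants.

**Theorem 22.** *Represent each $C(I^d)$ by $\mathrm{Frac}_d$, $\mathrm{PPoly}_d$ or $\mathrm{SA}_d$. Then every constant of $\Sigma^*$ has a polytime name and every operation of $\Sigma^*$ is polytime computable. In particular, each of these choices gives a polytime compositional evaluation strategy for $\Sigma^*$.*

*Proof.* By Theorem 5 we may work with $\mathrm{SA}_d$.

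**Constants.** Reals and semialgebraic functions are immediate. Let $f$ be a polytime Gevrey function. Given $r$, cut $I^d$ into cubes of side $h=1/(2d\ell r^{\gamma+d})$. There are polynomially many of them. On each cube, a Taylor polynomial of degree less than $r$ approximates $f$ to error

$$B\ell^rr^{\gamma r}(dh)^r=B\,2^{-r}r^{-dr}.$$

Tensor product interpolation with the basis $\Lambda_k$ reproduces this polynomial. It has norm at most $r^{dr}$, because $|\Lambda_k|\le r^{r-1}$ on $[0,1]$. So the interpolant is within $2^{1-r}B$ of $f$. Computing the values at the nodes to error $2^{-r}r^{-dr}$ adds at most $2^{-r}$. Taking $r=n+O(1)$ gives a polytime name.

**Operations.** In cases 1, 2, 4 and 6 the approximation is defined by a formula of bounded quantifier depth, so Theorem 1(1) computes it.

1. Apply the operation to $f_m$ and $g_m$, replacing a divisor by $\max(1,g_m)$. It suffices to take $m=2n+O(\log(2+\|f\|+\|g\|))$.
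2. By Lemma 4, find $m$ such that $f$ varies by at most $2^{-n-1}$ over distances at most $2^{-m}$. Substitute $\operatorname{cl}\circ(g_i)_m$ into $f_{n+1}$.
3. The join equals $f(x,\min(t,a(x)))+g(x,\max(t,a(x)))-f(x,a(x))$, so this follows from cases 1 and 2.
4. Take $\sup_{-1\le t\le u}f_n(x,t)$.
5. This is Theorem 18.
6. The set $\{t\in I^k:|f_{n+1}(x,t)|\le2^{-n-1}\}$ contains $\xi(x)$, and all its points are within $2^{-n}$ of $\xi(x)$. Take the supremum of $t_i$ over this set.
7. This is Theorem 21.

A term involves finitely many dimensions and operations, and polytime operators are closed under composition. ∎

Since $\mathrm{PPoly}_1\equiv\mathrm{PPoly}$, restricting Theorem 22 to $\Sigma$ recovers the main theorem of [14]. Passing through two variables shows in addition that the convolution and the Legendre transform

$$x\mapsto\int_{-1}^1f\Bigl(\frac{x-t}2\Bigr)g(t)\,dt,\qquad x\mapsto\max_{t\in I}\bigl(xt-f(t)\bigr)$$

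are polytime operators for the original representation PPoly. More generally, any fixed nesting of integrals, maxima and minima of functions expressible in $\Sigma^*$ can be computed to $n$ bits in time polynomial in $n$.

## References

1. S. Basu, R. Pollack, M.-F. Roy. *Algorithms in Real Algebraic Geometry*, 2nd ed. Springer, 2006.
2. G. Binyamini, D. Novikov. Complex cellular structures. *Ann. of Math.* 190 (2019).
3. G. Binyamini, D. Novikov, B. Zak. Wilkie's conjecture for Pfaffian structures. *Ann. of Math.* 199 (2024); arXiv:2202.05305.
4. E. W. Cheney. *Introduction to Approximation Theory*. McGraw-Hill, 1966.
5. H. Davenport. On a principle of Lipschitz. *J. London Math. Soc.* 26 (1951).
6. R. A. DeVore, X. M. Yu. Multivariate rational approximation. *Trans. Amer. Math. Soc.* 293 (1986).
7. D. Henrion, J. B. Lasserre. Volume of quasi-homogeneous sublevel sets: two linear algebra deterministic algorithms with convergence rates. arXiv:2607.29269.
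8. D. Huybrechs. How different is rational approximation from piecewise polynomial approximation? arXiv:2608.11120.
9. A. Kawamura. Lipschitz continuous ordinary differential equations are polynomial-space complete. *Comput. Complexity* 19 (2010).
10. A. Kawamura, S. Cook. Complexity theory for operators in analysis. *ACM Trans. Comput. Theory* 4 (2012).
11. A. Kawamura, N. Müller, C. Rösnick, M. Ziegler. Computational benefit of smoothness. *J. Complexity* 31 (2015).
12. A. G. Khovanskii. *Fewnomials*. Amer. Math. Soc., 1991.
13. K.-I. Ko. *Complexity Theory of Real Functions*. Birkhäuser, 1991.
14. M. Konečný, E. Neumann. Representations and evaluation strategies for feasibly approximable functions. *Computability* 10 (2021); arXiv:1710.03702.
15. S. Labhalla, H. Lombardi, E. Moutai. Espaces métriques rationnellement présentés et complexité. *Theoret. Comput. Sci.* 250 (2001).
16. P. Lairez, M. Mezzarobba, M. Safey El Din. Computing the volume of compact semi-algebraic sets. *ISSAC 2019*; arXiv:1904.11705.
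17. N. Müller. Uniform computational complexity of Taylor series. *ICALP 1987*.
18. D. J. Newman. Rational approximation to $|x|$. *Michigan Math. J.* 11 (1964).
19. J. Pila. The density of rational points on a Pfaff curve. *Ann. Fac. Sci. Toulouse* 16 (2007).
20. R. I. Saye. High-order quadrature on multi-component domains implicitly defined by multivariate polynomials. arXiv:2105.08857.
21. A. Schrijver. *Theory of Linear and Integer Programming*. Wiley, 1986.
22. Y. Yomdin. Smooth parametrizations in dynamics, analysis, diophantine and computational geometry. arXiv:1406.1719.
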